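\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\emtext}[1]{\text{\em #1}}
\newcommand{\sm}{\setminus}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1:}}

\title{A short route to the small degrees of a minimal brick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using only the matching theorems of Tutte and Hall, we give a short proof that
at least a quarter of the vertices of a minimal brick have degree~$3$ or~$4$.
This contains the theorem of Bruhn and Stein, where the fraction is a ninth.
\end{abstract}

\section{Introduction}

Many questions about perfect matchings reduce to questions about bricks.
Roughly speaking, a connected graph in which each edge belongs to a perfect
matching can be taken apart along cuts that all perfect matchings cross exactly
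once. Lov\'asz~\cite{Lov87} showed that the graphs left at the end are
essentially unique. The non-bipartite ones are the bricks; see Lov\'asz and
Plummer~\cite{LP86} for background.

We shall not need this decomposition, and take the characterisation of Edmonds,
Lov\'asz and Pulleyblank~\cite{ELP} as our definition. A \emph{brick} is a
$3$-connected graph $G$ such that $G-a-b$ has a perfect matching for any two
distinct vertices $a,b$. (Graphs are finite and simple.) In particular, a brick
has even order and minimum degree at least~$3$, and each of its edges lies in a
perfect matching.

\medskip

A brick is \emph{minimal} if no edge can be deleted from it so as to leave a
brick. Such a graph has a vertex of degree~$3$, by a theorem of de Carvalho,
Lucchesi and Murty~\cite{CLM06}. Norine and Thomas found three such vertices
and expected many more.

\begin{conjecture}[Norine and Thomas~\cite{NT06}]\label{conj}
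The proportion of vertices of degree~$3$ in a minimal brick is bounded below by
a positive constant.
\end{conjecture}

As a step in this direction, Bruhn and Stein~\cite{BS} proved that at least a
ninth of the vertices have degree at most~$4$, and Feng~\cite{Feng25} raised
this to a fifth. Very recently Feng~\cite{Feng26} settled the conjecture, with
the constant~$\frac25$. Lu, Luo and Ma~\cite{LLM} gave a shorter proof, which
shows that the vertices of degree at least~$4$ induce a forest and extends to
$k$-factor-critical graphs.

Our aim is a simpler proof of the theorem of Bruhn and Stein. It happens to give
a better constant than theirs, though not the best one known.

\begin{theorem}\label{main}
In a minimal brick, at least a quarter of the vertices have degree $3$ or~$4$.
\end{theorem}

The proof in~\cite{BS} relies on the theory of brick generation due to Norine
and Thomas~\cite{NT06,NT07}. Those in~\cite{Feng26,LLM} avoid it by assigning to
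each edge a separator that explains why the edge cannot be deleted, and we start
in the same way. At the heart of both is a count of how all the components left
by one separator are distributed over those left by another. In~\cite{LLM}, the
work closest to ours, this calls for separators of minimum size, an expansion
property derived from that choice, and a separate treatment of nested separators.

We need none of these, nor the count. The new idea is to consider three edges at
a vertex instead of two. Then two overlapping separators no longer have to yield
a contradiction. It is enough that they yield a cut that certain perfect
matchings avoid, and Hall's theorem supplies such a cut.

\section{Cracks in a brick}

Recall Tutte's theorem~\cite{Tutte}: a graph has a perfect matching if and only
if deleting any vertex set $X$ leaves at most $|X|$ odd components. Recall also
Hall's theorem~\cite{Hall}: a bipartite graph has a matching covering one side
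if and only if, for all $k$, any $k$ vertices of that side together have at
least $k$ neighbours.

From now on, $G$ is a minimal brick on $n$ vertices, and components are
identified with their vertex sets. The first lemma is standard. It goes back to
Favaron and Shi~\cite{FS}, and appears in much this form in Zhao~\cite{Zhao}.

\begin{lemma}\label{crack}
For every edge $e$ of $G$ there is a vertex set $S$ such that $G-e-S$ has exactly
$|S|$ components, two of which are joined by $e$, and all of which are odd if
$|S|\geq 3$.
\end{lemma}

\begin{proof}
Suppose that $G-e-S$ is disconnected for some $S$ with $|S|\leq 2$. Then $e$ is
a bridge of the connected graph $G-S$. So $G-S$ is not $2$-connected, which
means that $|S|=2$, as required.

Otherwise, by minimality, $G-e-a-b$ has no perfect matching for some $a\neq b$.
Tutte's theorem gives a set $S\supseteq\{a,b\}$ such that $G-e-S$ has more than
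$|S|-2$ odd components, and hence at least $|S|$, as $n$ is even. Take $S$
maximal. Then there is no even component, as any of its vertices could be added
to~$S$. Since $G-a-b$ has a perfect matching, $G-S$ has at most $|S|-2$ odd
components. Thus $e$ joins two components of $G-e-S$, and there are exactly
$|S|$ in all.
\end{proof}

Fix such a set $S_e$ for every edge $e$. We call it the \emph{crack} of $e$, and
the components of $G-e-S_e$ the \emph{pieces} of~$e$. Counting odd components,
we see that
\begin{equation}\label{forced}
\begin{minipage}[c]{0.8\textwidth}\em
if $|S_e|\geq 3$ and $a,b\in S_e$ are distinct, then every perfect matching of
$G-a-b$ contains $e$.
\end{minipage}
\end{equation}

For an end $v$ of $e$, let $D(v,e)$ be the union of the pieces of $e$ that do not
contain~$v$. One may think of it as the far side of the crack, as seen from~$v$.
If $e=uv$, then $u$ is the only neighbour of $v$ in $D(v,e)$. Moreover, the sets
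$D(u,e)$ and $D(v,e)$ together cover the $n-|S_e|$ vertices outside $S_e$, and
they share $|S_e|-2$ pieces. Hence
\begin{equation}\label{large}
|D(u,e)|+|D(v,e)|\geq n-2.
\end{equation}

\section{Crack on crack}

By~\eqref{large}, far sides are large on average. We now show that at a vertex
of degree at least~$4$ they cannot overlap much.

An edge \emph{leaves} a vertex set $Y$ if it has exactly one end in~$Y$. We call
$Y$ \emph{closed} in a graph if no edge that leaves $Y$ lies in a perfect
matching of that graph. The next lemma is proved in Section~\ref{secproof}.

\begin{lemma}\label{two}
Let $e$ and $f$ be distinct edges at a vertex $v$, and let
$z\in D(v,e)\cap D(v,f)$. Then some set $Y$ with $v\in Y$ and $z\notin Y$ is
closed in $G-e-f$.
\end{lemma}

\begin{lemma}\label{three}
If $v$ has degree at least~$4$, then no vertex lies in $D(v,e)$ for three
different edges $e$ at~$v$.
\end{lemma}

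\begin{proof}
Suppose that $z$ does, for the edges $e_1,e_2,e_3$. For $\{i,j,k\}=\{1,2,3\}$,
Lemma~\ref{two} gives a set $Y_i$ that contains $v$ but not $z$ and is closed in
$G_i:=G-e_j-e_k$. Let $M$ be a perfect matching of $G$ that contains a fourth
edge at~$v$. Then $M$ is a perfect matching of each~$G_i$.

As $G$ is connected, some edge $h$ leaves $Y_1\cup Y_2\cup Y_3$. It lies in a
perfect matching of $G$ but not in $M$, so it lies on an $M$-alternating
cycle~$C$. Let $M'$ be the perfect matching $M\mathbin{\triangle}E(C)$.

There is an $i$ such that $M'\subseteq E(G_i)$ and $C$ meets~$Y_i$. Indeed, if
$C$ passes through $v$, then it meets all three sets, and $M'$ contains at most
one of $e_1,e_2,e_3$. If $C$ avoids $v$, then $M'$ contains none of
$e_1,e_2,e_3$, and one of the sets contains an end of~$h$.

Since $h$ also has an end outside $Y_i$, some edge of $C$ leaves~$Y_i$. This
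edge lies in $M$ or in $M'$, which is impossible as $Y_i$ is closed in~$G_i$.
\end{proof}

The theorem follows by double counting.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n_d$ be the number of vertices of degree $d$, and let $H$ be the subgraph
induced by the vertices of degree at least~$4$. Consider the sets $D(v,e)$ for a
fixed $v\in V(H)$. The vertex $v$ lies in none of them, each neighbour of $v$ in
one, and every other vertex in at most two, by Lemma~\ref{three}. So their sizes
add up to at most $2(n-1)-d_G(v)\leq 2(n-2)$. With~\eqref{large} we get
\[
(n-2)\,|E(H)|\leq\sum_{v\in V(H)}\,\sum_{e\ni v}|D(v,e)|\leq 2(n-2)\,|V(H)|,
\]
that is, $|E(H)|\leq 2(n-n_3)$. At most $3n_3$ edges lie outside $H$, and so
\begin{equation}\label{edges}
|E(G)|\leq 2n+n_3.
\end{equation}
Summing degrees, on the other hand, gives $2|E(G)|\geq 5n-2n_3-n_4$. Therefore
$n\leq 4n_3+n_4\leq 4(n_3+n_4)$.
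\end{proof}

\section{Proof of Lemma~\ref{two}}\label{secproof}

Put $G':=G-e-f$, $S:=S_e$ and $T:=S_f$. Let $J$ be the piece of $e$ and $K$ the
piece of $f$ that contain $z$. Let $R$ be the neighbourhood of $J\cap K$ in
$G$, that is, the set of vertices outside $J\cap K$ with a neighbour in it. An
edge between $v$ and $J\cap K$ would have to be both $e$ and $f$, so there is
none. Thus $R$ separates $z$ from $v$, and neither $e$ nor $f$ has an end in
$J\cap K$. It follows that
\begin{equation}\label{corner}
|R|\geq 3\quad\text{and}\quad R\subseteq (J\cup S)\cap(K\cup T).
\end{equation}
In particular, $R\subseteq S\cup T$.

Let us first deal with $|S|=|T|=2$. Let $A$ be the intersection of the pieces of
$e$ and $f$ that contain $v$, and let $R'$ be its neighbourhood in~$G'$. Then
$R'\subseteq S\cup T$, and $R\cap R'\subseteq S\cap T$ by~\eqref{corner}, since
$R'$ misses $J$ and~$K$. Hence $|R|+|R'|\leq |S|+|T|=4$, and $|R'|\leq 1$. So a
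perfect matching of $G'$ has at most one edge that leaves~$A$. We may take $Y=A$
if $|A|$ is even, and $Y=A\cup R'$ if it is odd.

\medskip

From now on, one of the two cracks has at least three vertices. We may assume
that
\begin{equation}\label{pair}
\emtext{$S$ has two vertices $a,b$ in $K\cup T$, and both lie in $K$ if $|S|=2$.}
\end{equation}
Indeed, say $|T|\geq 3$. If $T$ contains two vertices of $R$, exchange the roles
of $e$ and~$f$. If not, then by~\eqref{corner} two vertices of $R$ lie in
$S\cap K$.

If $|S|\geq 3$, let $M$ be a perfect matching of $G-a-b$; it contains $e$
by~\eqref{forced}. If $|S|=2$, let $M$ be a perfect matching of $G$ that
contains~$e$. Either way $f\notin M$, and $M$ covers the set
$W:=V(G)\sm(K\cup T)$, which contains~$v$. Let $U$ consist of the vertices of
$W$ and their partners in~$M$. Then $W\subseteq U\subseteq W\cup T$, and
\begin{equation}\label{nomatching}
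\emtext{$G'[U]$ has no perfect matching.}
\end{equation}
For if $|S|\geq 3$, such a matching could replace the edges of $M$ in $U$,
contrary to~\eqref{forced}. If $|S|=2$, its union with these edges would contain
a cycle through~$e$. This cycle would avoid $K\supseteq S$, but $e$ is a bridge
of $G-S$.

It remains to turn~\eqref{nomatching} into a closed set.

\case{Case 1} $|T|=2$.

Exactly two sets between $W$ and $W\cup T$ have even size. One is $U$; let $Y$
be the other. In any perfect matching of $G'$, the edges that meet $W$ cover
precisely one of these two sets, and by~\eqref{nomatching} it is~$Y$. So $Y$ is
closed in $G'$, and it contains $v$ but not~$z$.

\case{Case 2} $|T|\geq 3$.

Now $W$ is the union of $|T|-1$ odd pieces of~$f$. Each of them sends an odd
number of edges of $M$ to $T$, and therefore exactly one. Thus
$U=W\cup(T\sm\{t\})$ for some $t\in T$.

Say that a vertex $x\in T$ \emph{fits} a piece $L\subseteq W$ if
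$G'[L\cup\{x\}]$ has a perfect matching. By~\eqref{nomatching}, the pieces in $W$
cannot be assigned distinct fitting vertices of $T\sm\{t\}$. So Hall's theorem
gives a set $\mathcal L$ of these pieces such that the set $X$ of all vertices of
$T$ that fit some member of $\mathcal L$ satisfies
\[
|X\sm\{t\}|<|\mathcal L|.
\]
Let $Y:=X\cup\bigcup\mathcal L$. Clearly $z\notin Y$. Some member of
$\mathcal L$ contains $v$, as otherwise $M$ would provide the members of
$\mathcal L$ with distinct fitting vertices in $T\sm\{t\}$.

Finally, consider any perfect matching of~$G'$. It has exactly one edge leaving
each of the $|T|$ odd pieces of $f$, so it matches the members of $\mathcal L$
to distinct vertices of~$X$. As $|X|\leq|\mathcal L|$, this uses up $X$, and no
edge of the matching leaves~$Y$. Hence $Y$ is closed in~$G'$.\qed

\section{Discussion}

Comparing the sides of separators that belong to adjacent edges is an idea
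familiar from Mader's work~\cite{Mader} on minimally $k$-connected graphs, and
our treatment of $|S|=|T|=2$ uses the usual corner count from that setting.
Lemma~\ref{three} is a weaker relative of Claim~2 in the proof
of~\cite[Lemma~3.2]{LLM}, where the far sides of two suitably chosen separators
are shown to be disjoint. By allowing a vertex to lie in two far sides we could
work with arbitrary cracks, and look at no more than three vertices of $R$
to relate them.

This has its price. We obtain $|E(H)|\leq 2|V(H)|$ for a graph $H$ that is in
fact a forest~\cite{LLM}, and this just fails to prove Conjecture~\ref{conj}.
If $G$ has average degree $4+\delta$, then~\eqref{edges} gives
$n_3\geq\delta n/2$, while average degree $4-\delta$ trivially gives
$n_3\geq\delta n$. When the average degree is close to~$4$, however, our argument
does not guarantee a positive proportion of vertices of degree~$3$. For that we
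refer to~\cite{Feng26,LLM}.

\end{document}
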